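\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\CA}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CI}{\mathcal I}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\BH}{\mathbf H}
\newcommand{\BS}{\tilde{\mathbb S}}
\newcommand{\BW}{\mathbb W}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Pol}{\mathsf P}
\newcommand{\af}{\mathrm{af}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tw}{\mathbin{\tilde\times}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Adm}{Adm}
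\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmintro}{Theorem}
\newtheorem{propintro}[thmintro]{Proposition}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\begin{document}

\title{Deformations of Admissible Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all flat deformations of the special fibers of local models of Shimura varieties for split simple groups, at every parahoric level, under a mild restriction on the characteristic. No group action and no generic fiber is prescribed. We do the same for all spherical Schubert varieties in affine Grassmannians, and for all admissible loci of type $A$. In each case, the Beilinson--Drinfeld family is a versal deformation.
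\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
Let $k$ be an algebraically closed field, and let $G$ be a split reductive group with simple adjoint group. A dominant cocharacter $\mu$ and a parahoric level $K$ determine the \emph{admissible locus} $\CA_K(\mu)$, a finite union of Schubert varieties in a partial affine flag variety over $k$. By the work of Zhu \cite{Zhu} and of Pappas and Zhu \cite{PZ}, it is the special fiber of a local model. For minuscule $\mu$, it describes the singularities of the reduction of a Shimura variety. For hyperspecial $K$, it is the spherical Schubert variety $X_\mu$ in the affine Grassmannian.

How much of a local model is remembered by its special fiber? He, Pappas and Rapoport \cite[Conjecture 2.13]{HPR} raised this question for lifts that carry an action of the parahoric group scheme and have a prescribed generic fiber. Ansch\"utz, Gleason, Louren\c co and Richarz \cite{AGLR} proved a variant involving the specialization map. We consider the problem with no extra structure at all:
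\begin{center}
\emph{classify the flat proper schemes whose special fiber is isomorphic to $\CA_K(\mu)$.}
\end{center}

If $K$ is hyperspecial and $\mu$ is minuscule, then $\CA_K(\mu)$ is a flag variety, and the answer is the rigidity theorem of Bott \cite{Bott} and Demazure \cite{Dem77}. Degenerations of flag varieties into admissible loci were studied by Mustafin \cite{Mus} for projective space, and appear in Brion's work on the Hilbert scheme of the diagonal \cite{Bri}. For transversal slices in $X_\mu$, Kamnitzer, Webster, Weekes and Yacobi \cite{KWWY} related Beilinson--Drinfeld families to Poisson deformations. As far as we know, the deformations of $X_\mu$ and of $\CA_K(\mu)$ as abstract varieties were not known outside of special examples.

\subsection{Main results}
Let $p$ be the characteristic of $k$. We assume that $p\ne2$, and that $p\ne3$ in types $G_2$ and $E_6$. Let $\BW=W(k)$ if $p>0$, and $\BW=k$ if $p=0$. We normalize $G$ as in \S\ref{sec:data}.

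Write $\mu=\sum_i m_i\omega_i$ in terms of fundamental coweights, and set $|\mu|=\sum_i m_i$. Let $B\cong\mathbb A^{|\mu|}_\BW$ be the space of tuples of monic polynomials $(f_i(u))_i$ with $\deg f_i=m_i$. Placing the coweight $\omega_i$ at each zero of $f_i$ gives a flat projective family $\CM\to B$, the \emph{Beilinson--Drinfeld family}. Its fiber at the point $o=(u^{m_i})_i\in B(k)$ is $\CA_K(\mu)$. Our first result says that there are no other deformations.

\begin{thmintro}[Theorem \ref{thm:main}]\label{thm:A}
Assume that $\mu$ is a multiple of a minuscule coweight, or that every vertex of $K$ is special. Then $\CM\to B$ is a versal deformation of $\CA_K(\mu)$ at $o$. Hence every flat proper scheme with special fiber $\CA_K(\mu)$, over a complete noetherian local ring with residue field $k$, is a base change of $\CM$.
\end{thmintro}

The hypothesis holds for minuscule $\mu$ and any $K$, for hyperspecial $K$ and any $\mu$, and for all $(\mu,K)$ in type $A$. In the minuscule case, $B$ is a line. Every lift of the special fiber is then obtained from the construction of \cite{PZ} by replacing the uniformizer with an element of the maximal ideal.

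Our second result computes the space $T^1$ of first order deformations.

\begin{thmintro}[Theorem \ref{thm:dim}]\label{thm:B}
Keep the hypothesis of Theorem \ref{thm:A}, and let $\mu\neq0$. If $K$ is not hyperspecial, then $\dim T^1(\CA_K(\mu))=|\mu|$, so $\CM$ is miniversal. If $K$ is hyperspecial and some $m_i$ is nonzero in $k$, then $\dim T^1(X_\mu)=|\mu|-1$. The variety $X_\mu$ is rigid if and only if $\mu$ is fundamental.
\end{thmintro}

The proof has two steps. We show that every first order deformation embeds in the affine flag variety, and we then compute the embedded deformations. The first step follows from the next statement.

\begin{propintro}[Proposition \ref{prop:coh}]\label{prop:C}
Assume that $G$ is not of type $G_2$. Let $E$ be a finite-dimensional module over the Iwahori subgroup whose nonzero weights are roots. Then the associated vector bundle on $\CA_\emptyset(\mu)$ has no cohomology in degree at least $2$.
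\end{propintro}

The difficulty is that $\CA_\emptyset(\mu)$ has many components. We use the acute cone criterion of Haines and He \cite{HH} to localize each weight of the cohomology on one of them. He and Yu \cite[\S2.4]{HY} used this criterion to find greatest elements in parabolic cosets of the admissible set, and we use it in a similar way.

We do not treat non-split groups. Outside type $A$, we also do not settle the case where $K$ has a non-special vertex and $\mu$ is not a multiple of a minuscule coweight.

\section{The Beilinson--Drinfeld family}\label{sec:1}

\subsection{Notation}\label{sec:data}
Let $G$ be a split reductive group whose derived group $G_\der$ is simply connected and almost simple, and whose center is a torus. Such a group exists in each Dynkin type. Let $T$ be a split maximal torus, and let $\ft\subset\fg$ be the Lie algebras over $k$. Let $\Phi$ be the root system, $\alpha_1,\dots,\alpha_r$ the simple roots, $Q^+$ the monoid they generate, and $W_0$ the Weyl group. In simply-laced types all roots are called long.

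Choose $\omega_i\in X_*(T)$ with $\pair{\alpha_j,\omega_i}=\delta_{ij}$. We fix $\mu=\sum m_i\omega_i\neq0$ with $m_i\ge0$. Every non-central dominant cocharacter has this form up to a central one, which does not affect the varieties below.

Let $\tilde W=X_*(T)\rtimes W_0$, and let $t^\lambda$ be the class of $\lambda(u)\in G((u))$. Let $W_\af\subset\tilde W$ be the affine Weyl group. Fix an Iwahori subgroup $\CI$ with $T\subset\CI\subset G[[u]]$. It determines the set $\BS$ of simple affine reflections, the Bruhat order, and the Demazure product $*$.

For $K\subsetneq\BS$, let $\CP\supset\CI$ be the corresponding parahoric subgroup, and let $\CF_K=G((u))/\CP$. We call the elements of $\BS-K$ the \emph{vertices} of $K$. Thus $K$ is hyperspecial if it has a single vertex and this vertex is special. For a suitable $x\in X_*(T)\otimes\mathbb R$ and root vectors $e_\alpha$, we have
\[
\fp:=\Lie\CP=\ft[[u]]\oplus\bigoplus_{\alpha\in\Phi}k[[u]]E_\alpha,\qquad E_\alpha=u^{\lceil-\pair{\alpha,x}\rceil}e_\alpha .
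\]
We write $\Pol=k((u))/k[[u]]$.

\subsection{Admissible loci}\label{sec:adm}
For $w\in\tilde W$, let $S_w\subset\CF_\emptyset$ be the Schubert variety. For a finite lower set $Y\subset\tilde W$, let $S_Y=\bigcup_{w\in Y}S_w$, with the reduced structure. We use the following standard facts \cite{Mat,Fal}.
\begin{itemize}
\item[(S1)] We have $S_Y\cap S_{Y'}=S_{Y\cap Y'}$ as schemes. This gives Mayer--Vietoris sequences.
\item[(S2)] We have $Rf_*\CO=\CO$ when $f$ is the multiplication map $S_v\tw S_w\to S_{v*w}$, the projection of $S_w$ onto its image in $\CF_K$, or the map $S_w\to\Spec k$.
\end{itemize}
By (S1) and induction, the last two cases of (S2) extend to every connected $S_Y$.

Let $\Adm(\mu)$ be the lower set generated by the $t^\lambda$ with $\lambda\in W_0\mu$. Let $\CA=\CA_K(\mu)$ be the image of $S_{\Adm(\mu)}$ in $\CF_K$. It is $\CP$-stable \cite[Theorem 6.1]{He16}. Its irreducible components are the closures of the open orbits $\CP t^\lambda$ for $\lambda\in W_0\mu$, and it is reducible if $K$ has more than one vertex \cite[Theorem 1.4 and Proposition 1.5]{HY}. If $\CP=G[[u]]$, we write $X_\mu$ for $\CA$.

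\subsection{The family $\CM$}
Let $\CG$ be the Bruhat--Tits group scheme over $\BW[u]$ attached to $K$ in \cite[Theorem 4.1]{PZ}. It contains $T$, and it agrees with $G$ where $u\ne0$. Let $\Gr_\CG\to B$ be the Grassmannian of $\CG$-torsors on the $u$-line that are trivialized away from the zeros of $f=\prod f_i$. It is ind-projective, and the pro-smooth $B$-group $L^+\CG$ of sections of $\CG$ over the completion along $f=0$ acts on it; see \cite[\S6]{PZ} and \cite[\S\S3--4]{HR20}. For $z\in W_0$, the element $\prod_i(z\omega_i)(f_i)$ defines a section $\sigma_z$ of $\Gr_\CG$.

For a geometric point $b=(f_i)$ of $B$ and a point $a$ of the $u$-line, set $\mu_a=\sum_i\mathrm{ord}_a(f_i)\,\omega_i$. Define
\[
Z_b=\CA_K(\mu_0)\times\prod_{a\ne0}X_{\mu_a}\ \subset\ \Gr_{\CG,b}.
\]
The next proposition is a formal consequence of Zhu's coherence theorem. For the hyperspecial case in characteristic zero, see also \cite{DFF}.

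\begin{proposition}\label{prop:family}
There is a closed subscheme $\CM\subset\Gr_\CG$, flat and projective over $B$, whose geometric fibers are the $Z_b$. It is $L^+\CG$-stable and contains the sections $\sigma_z$.
\end{proposition}

\begin{proof}
Fix a relatively ample line bundle on $\Gr_\CG$. We first show that the Hilbert polynomial of $Z_b$ does not depend on $b$. The variety $\CA_K(\mu_0)$ is the flat limit of $X_{\mu_0}$, placed at a point tending to $0$ \cite{Zhu,PZ,HR23}. So we may assume that $f(0)\ne0$. After ordering the zeros of each $f_i$, the convolution products of the varieties $X_{\omega_i}$ form a flat family over a connected base. Its fiber maps onto $Z_b$, and the derived image of its structure sheaf is $\CO_{Z_b}$ by (S2). This proves the assertion.

Let $\Gamma$ be the closure, in the relative Hilbert scheme, of the point defined by the generic $Z_b$. The universal family over $\Gamma$ is the closure of its generic fiber. So it is $L^+\CG$-stable and contains the $\sigma_z$. Its fiber at any geometric point over $b$ therefore contains $Z_b$, and equals $Z_b$ because the Hilbert polynomials agree. Thus $\Gamma\to B$ is finite and birational. As $B$ is normal, it is an isomorphism.
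\end{proof}

\subsection{Main results}
Consider the following condition.
\begin{itemize}
\item[($*$)] Either every vertex of $K$ is special, or $\mu=m\omega_i$ with $\omega_i$ minuscule.
\end{itemize}
Deformations are taken over artinian local $\BW$-algebras with residue field $k$.

\begin{theorem}\label{thm:main}
Assume $(*)$. Then the natural map from $\operatorname{Spf}\hat\CO_{B,o}$ to the deformation functor of $\CA$ is formally smooth. If $R$ is a complete noetherian local ring with residue field $k$, and $M$ is a flat proper $R$-scheme with $M\otimes_Rk\cong\CA$, then $M$ is the base change of $\CM$ along a local homomorphism $\hat\CO_{B,o}\to R$.
\end{theorem}

\begin{theorem}\label{thm:dim}
Assume $(*)$. If $K$ is not hyperspecial, then $\dim T^1(\CA)=|\mu|$. If $K$ is hyperspecial, then $\dim T^1(\CA)\ge|\mu|-1$, with equality if some $m_i$ is nonzero in $k$.
\end{theorem}

\begin{example}
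For $G=GL_2$ and $\mu=2\omega_1$, the variety $X_\mu$ is a quadric cone, and its deformation is $\mathbb P^1\times\mathbb P^1$. For $G=GSp_{2g}$, $\mu$ minuscule and $K=\emptyset$, the variety $\CA$ has $2^g$ components, and its miniversal base is $\operatorname{Spf}\BW[[t]]$. So no deformation smooths some of its singularities and keeps others.
\end{example}

\subsection{Reduction to embedded deformations}\label{sec:emb}
Let $\Emb(\CA)$ be the set of closed subschemes of $\CF_K\otimes k[\epsilon]$ that are flat over $k[\epsilon]$ and lift $\CA$. It is the union of the spaces $\Hom(I_{\CA/Z},\CO_\CA)$, where $Z$ runs over the closed subschemes of finite type of $\CF_K$ that contain $\CA$. In particular, it is a rational $\CP$-module.

An element $s\in\Emb(\CA)$ restricts on each open orbit to a section of the normal sheaf $\CN$, whose fiber at $g$ is $\fg((u))/(\fp+\Ad_g\fp)$. Since $\CA$ is reduced, these sections determine $s$. For $\lambda\in W_0\mu$, we have
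\begin{equation}\label{eq:normal}
\CN(t^\lambda)=(\ft\otimes\Pol)\ \oplus\ \bigoplus_{\alpha\in\Phi}k((u))E_\alpha\big/u^{\min(0,\pair{\alpha,\lambda})}k[[u]]E_\alpha .
\end{equation}

There are two evident sources of embedded deformations. First, translation by $1+\epsilon\xi$ gives a submodule
\[
\fm=\fg((u))/\fp\ \subset\ \Emb(\CA),
\]
whose elements are trivial as abstract deformations. Second, let $h=(h_i)$ be a tuple of polynomials over $k$ with $\deg h_i<m_i$. The restriction of $\CM$ to $f_i=u^{m_i}+\epsilon h_i$ is an element $\kappa(h)\in\Emb(\CA)$, which is linear in $h$. By Proposition \ref{prop:family}, it is $\CP$-invariant and
\begin{equation}\label{eq:kappa}
\kappa(h)(t^{z\mu})=z(\phi_h),\qquad\text{where }\phi_h=\sum_i\omega_i\otimes h_iu^{-m_i}\in\ft\otimes\Pol .
\end{equation}

\begin{proposition}\label{prop:first}
Assume $(*)$.
\begin{enumerate}
\item The forgetful map $\Emb(\CA)\to T^1(\CA)$ is surjective.
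\item We have $\Emb(\CA)=\fm+\operatorname{im}\kappa$.
\end{enumerate}
\end{proposition}

Part (1) is proved in Section \ref{sec:2}, and part (2) in Sections \ref{sec:3} and \ref{sec:4}. We now deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:first}, the map is surjective on tangent spaces. Its source is formally smooth over $\BW$. For a small extension, $T^1(\CA)$ acts transitively on the lifts of a given deformation \cite{Sch}. Hence the map is formally smooth.

The ring $R$ admits a $\BW$-algebra structure by Cohen's theorem. So formal smoothness gives a homomorphism $\hat\CO_{B,o}\to R$, together with an isomorphism between the formal completions of $M$ and $\CM_R$. Both schemes are proper, so this isomorphism is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Let $R_0$ be the miniversal ring of $\CA$. By Theorem \ref{thm:main}, we have $\hat\CO_{B,o}\cong R_0[[y_1,\dots,y_c]]$, where $c=|\mu|-\dim T^1(\CA)$. The family is trivial over $\Spec k[[y_1,\dots,y_c]]$. To bound $c$, we determine the geometric points $b$ of $B_k$ for which $Z_b$ is a base change of $\CA$.

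Let $v$ be the number of vertices of $K$, and let $\tau$ be the minimal element of $\Adm(\mu)$. The $t^\lambda$ have distinct images in every $\CF_{K'}$, so $\tau s\in\Adm(\mu)$ for all $s\in\BS$. Counting cells, we get $b_2(\CA)=v$ for the second Betti number. This holds for every nonzero $\mu$.

If $K$ is hyperspecial, then $b_2(Z_b)$ is the number of distinct zeros of $f$. So $b$ lies on the curve $a\mapsto((u-a)^{m_i})_i$, and $c\le1$. Translation in $u$ trivializes $\CM$ along this curve. Its tangent vector at $a=0$ is nonzero if some $m_i$ is nonzero in $k$, and then $c=1$.

Let $K$ not be hyperspecial, and let $e$ be the number of distinct nonzero zeros of $f$. Suppose that $\mu_0=0$. Then $Z_b$ is irreducible, so $v=1$ by \S\ref{sec:adm}. Hence $e=1$ and $Z_b=X_\mu$. The cells of $X_\mu$ are indexed by the translations in $\Adm(\mu)$, and these give distinct cells of $\CA$. However, some coset $\tau W_K$ or $\tau sW_K$ contains no translation, because the subgroup $W_K$ generated by $K$ does not surject onto $W_0$. So $\CA$ has more cells than $X_\mu$, and the Euler characteristics differ. We conclude that $\mu_0\ne0$. Then $b_2(Z_b)=v+e$, so $e=0$ and $b$ lies over $o$. Thus $c=0$.
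\end{proof}

\section{Cohomology of admissible loci}\label{sec:2}

\subsection{Main result}
In this section, $K$ and $\mu$ are arbitrary. For a finite-dimensional rational $\CI$-module $E$, let $\CL(E)$ be the associated vector bundle on $\CF_\emptyset$. Write $H^j(Y,E)=H^j(S_Y,\CL(E))$ and $H^j(w,E)=H^j(S_w,\CL(E))$. Weights are always taken with respect to $T$. A finite set $\Sigma\subset X^*(T)$ is \emph{saturated} if it contains the $\alpha$-string from $\nu$ to $s_\alpha\nu$ for all $\nu\in\Sigma$ and $\alpha\in\Phi$.

\begin{proposition}\label{prop:coh}
Let $E$ have weights in a saturated set $\Sigma$.
\begin{enumerate}
\item The weights of $H^j(\Adm(\mu),E)$ lie in $\Sigma$. Let $\gamma$ be a vertex of the convex hull of $\Sigma$. Then $H^j(\Adm(\mu),E)_\gamma=0$ for $j>0$. Moreover, there is $\lambda\in W_0\mu$ such that evaluation $H^0(\Adm(\mu),E)_\gamma\to\CL(E)(t^\lambda)_\gamma$ is an isomorphism.
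\item Let $\Sigma=\Phi\cup\{0\}$ and $j\ge2$. Then $H^j(w,E)=0$ for all $w\in\tilde W$. If $\Phi$ is not of type $G_2$, then also $H^j(\Adm(\mu),E)=0$.
\end{enumerate}
\end{proposition}

For Schubert varieties in finite flag varieties, related vanishing results are due to Kannan \cite{Kan}.

Right translation by an element of length zero moves the weights of $E$ by an element of $W_0$. So we may work inside $W_\af$ and replace $\Adm(\mu)$ by $Y_\mu=\Adm(\mu)\tau^{-1}$.

For $s\in\BS$, let $\alpha_s\in\Phi$ be the weight of the tangent line of $S_s\cong\mathbb P^1$ at the point $1$. Let $\nu$ be a character and $n=\pair{\nu,\alpha_s^\vee}$. The nonzero cohomology groups of $\CL(\nu)$ on $S_s$ have the following weights:
\begin{equation}\label{eq:P1}
\begin{aligned}
H^0(s,\nu)&:\ \nu,\ \nu-\alpha_s,\ \dots,\ s\nu &&\text{if }n\ge0,\\
H^1(s,\nu)&:\ \nu+\alpha_s,\ \dots,\ s\nu-\alpha_s &&\text{if }n\le-2.
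\end{aligned}
\end{equation}
If $sw>w$, then (S2) gives an exact sequence
\begin{equation}\label{eq:step}
0\to H^1(s,H^{j-1}(w,E))\to H^j(sw,E)\to H^0(s,H^j(w,E))\to0 .
\end{equation}
With (S1), it follows that the weights of $H^j(Y,E)$ lie in $\Sigma$ for every $Y$.

\subsection{Acute cones}
Let $\eta$ be a regular cocharacter. Let $\CC_\eta$ be the set of $y\in W_\af$ that have a reduced expression $y=s_1\cdots s_n$ with $\pair{s_1\cdots s_{j-1}\alpha_{s_j},\eta}<0$ for all $j$. This means that a minimal gallery from the base alcove $\mathfrak a$ to $y\mathfrak a$ crosses every wall in the direction of one Weyl chamber, which is determined by $\eta$. So the $\CC_\eta$ are the acute cones of Haines and Ng\^o \cite[\S5]{HN}.

\begin{theorem}[{\cite[Corollary 4.4]{HH}}]\label{thm:HH}
The set $Y_\mu\cap\CC_\eta$ has a greatest element, of the form $t^\lambda\tau^{-1}$ with $\lambda\in W_0\mu$.
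\end{theorem}

We also need the analogous statement for a Bruhat interval.

\begin{lemma}\label{lem:cone}
For $w\in W_\af$, the set $[1,w]\cap\CC_\eta$ has a greatest element $w_\eta$. Let $sw>w$. If $\pair{\alpha_s,\eta}>0$, then $(sw)_\eta=w_\eta$. If $\pair{\alpha_s,\eta}<0$, then $(sw)_\eta=s\,w_{s\eta}>w_{s\eta}$.
\end{lemma}

\begin{proof}
Choose $a\in W_\af$ with $a^{-1}\mathfrak a$ very deep in the chamber opposite to the direction of $\CC_\eta$. For $y$ of length at most $\ell(w)+1$, we then have $y\in\CC_\eta$ if and only if $\ell(ay)=\ell(a)+\ell(y)$. The element $as$ plays the same role for $s\eta$.

Define $w_\eta$ by $a*w=aw_\eta$. Then $w_\eta\le w$ and $\ell(aw_\eta)=\ell(a)+\ell(w_\eta)$. If $y\in[1,w]\cap\CC_\eta$, then $ay\le aw_\eta$. Lengths add on both sides, so $y\le w_\eta$. The recursion follows from $a*(sw)=(a*s)*w$, since $as>a$ if and only if $\pair{\alpha_s,\eta}<0$.
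\end{proof}

\subsection{Passing to the whole flag variety}
Let $L\supset T$ be a Levi subgroup with root system $\Phi_L$, and let $\CI_L=\CI\cap L((u))$. For a finite-dimensional $\CI_L$-module $E$, set
\[
F^a_L(E)=\varprojlim_vH^a(S^L_v,\CL(E)),
\]
where $v$ runs over the affine Weyl group of $L$, and $S_v^L$ is the Schubert variety for $L$. The terms are finite-dimensional, so the limit preserves long exact sequences and spectral sequences. The next lemma is proved by Demazure's method \cite{Dem76}.

\begin{lemma}\label{lem:F}
Let $\gamma$ be a character of $L$, and let $E$ have weights in $\gamma+(\Phi_L\cup\{0\})$. Then $F_L^a(E)=0$ for $a\ge2$. If $E\ne0$ and $\gamma$ is its only weight, then $F_L^0(E)\ne0$.
\end{lemma}

\begin{proof}
The bundle $\CL(\gamma)$ is trivial on each $S^L_v$, so we may take $\gamma=0$. By (S2), $F^*_L(0)$ is $k$ in degree $0$. Since $E$ is filtered by characters, it remains to show that $F^a_L(\nu)=0$ for $a\ge2$ and $\nu\in\Phi_L$. Below, simple reflections and root lengths refer to the component of $\Phi_L$ that contains $\nu$.

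A positive combination of the $\alpha_s$ vanishes. So there is $s$ with $n=\pair{\nu,\alpha_s^\vee}<0$. The elements $v$ with $vs<v$ are cofinal, and for them $S_v^L$ is fibered in projective lines of type $s$. Hence
\[
F_L^a(\nu)=F_L^{a-1}(H^1(s,\nu)).
\]
If $n=-1$, this vanishes for all $a$. In particular, $F^*_L$ vanishes on every short root that is not of the form $-\alpha_{s'}$. If $\nu=-\alpha_s$, then $H^1(s,\nu)$ is the trivial module, and we are done.

In the remaining case, $\nu$ is long, $\alpha_s$ is short, and the weights $\nu+j\alpha_s$ of $H^1(s,\nu)$ are short roots. None of them has the form $-\alpha_{s'}$, because the span of the short simple roots contains no long root. So $F_L^*(\nu)=0$.
\end{proof}

\subsection{Localization}
Let $E$ have weights in $\Sigma$. Let $\eta$ be any cocharacter, with centralizer $L$. A superscript $\eta$ on a module denotes the part on which $\eta$ acts with weight $\max_{\nu\in\Sigma}\pair{\nu,\eta}$. For a finite lower set $Y\subset W_\af$, define
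\[
\BH_\eta^j(Y)=\varprojlim_vH^j(S_v^L\tw S_Y,\CL(E))^\eta ,
\]
where the twisted product is taken over $\CI_L$. We write $\BH_\eta(w)$ if $Y=[1,w]$. These groups have Mayer--Vietoris sequences. Since $\eta$ is central in $L$, the first projection gives a spectral sequence
\begin{equation}\label{eq:ss}
F_L^a\big(H^b(Y,E)^\eta\big)\Longrightarrow\BH_\eta^{a+b}(Y).
\end{equation}

\begin{lemma}\label{lem:abc}
Let $sw>w$. There are the following isomorphisms, compatible with restriction in $w$.
\begin{enumerate}
\item If $\pair{\alpha_s,\eta}\ge0$, restriction to $S_w$ gives $\BH_\eta(sw)\cong\BH_\eta(w)$.
\item If $\pair{\alpha_s,\eta}<0$, restriction to $sS_w$ gives $\BH_\eta(sw)\cong\BH_{s\eta}(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pair{\alpha_s,\eta}>0$. For a module $E'$ with weights in $\Sigma$, formula \eqref{eq:P1} shows that $H^1(s,E')^\eta=0$, and that evaluation at $1$ identifies $H^0(s,E')^\eta$ with $(E')^\eta$. Now (1) follows from \eqref{eq:step} and \eqref{eq:ss}.

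If $\pair{\alpha_s,\eta}<0$, then conjugation by $s$ carries $\CI_L$ to $\CI_{sLs^{-1}}$, because $\alpha_s\notin\Phi_L$. As $s$ preserves $S_{sw}$, part (2) follows from the previous case for $s\eta$.

If $\pair{\alpha_s,\eta}=0$, then $s$ is a simple affine reflection of $L$. By (S2), the cohomology of $S^L_v\tw S_{sw}$ equals that of $S^L_v\tw S^L_s\tw S_w$, and hence that of $S^L_{v*s}\tw S_w$. In the limit over $v$ we get $\BH_\eta(w)$.
\end{proof}

\begin{lemma}\label{lem:loc}
Let $\eta'$ be a regular cocharacter whose closed chamber contains $\eta$. If $Y\cap\CC_{\eta'}$ has a greatest element $y$, then restriction $\BH_\eta(Y)\to\BH_\eta(y)$ is an isomorphism.
\end{lemma}

\begin{proof}
For $Y=[1,w]$, this follows from Lemmas \ref{lem:cone} and \ref{lem:abc}, by induction on $\ell(w)$ for all pairs $(\eta,\eta')$ at once.

In general we use induction on $|Y|$. If $Y$ is not an interval, it has a maximal element $w\notin\CC_{\eta'}$. Let $Y'=Y-\{w\}$ and $Y''=[1,w]-\{w\}$. Then $w_{\eta'}$ is the greatest element of $Y''\cap\CC_{\eta'}$. So both $\BH_\eta(w)$ and $\BH_\eta(Y'')$ restrict isomorphically to $\BH_\eta(w_{\eta'})$, and $\BH_\eta(w)\to\BH_\eta(Y'')$ is an isomorphism. By Mayer--Vietoris, so is $\BH_\eta(Y)\to\BH_\eta(Y')$. We conclude by applying the induction hypothesis to $Y'$.
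\end{proof}

\subsection{Proof of Proposition \ref{prop:coh}}
Let $Y$ be $Y_\mu$ or an interval $[1,w]$. By Theorem \ref{thm:HH} and Lemma \ref{lem:cone}, Lemma \ref{lem:loc} applies to $Y$ for every $\eta$.

(1) Choose a regular $\eta$ whose maximum on $\Sigma$ is attained only at $\gamma$. Then $L=T$ and $\BH^j_\eta(Y)=H^j(Y,E)_\gamma$. Let $y$ be the greatest element of $Y\cap\CC_\eta$. Apply Lemma \ref{lem:loc}, and then apply Lemma \ref{lem:abc}(2) along a reduced expression of $y$. This shows that restriction to the point $y$ is an isomorphism on $H^*(Y,E)_\gamma$.

(2) Let $j\ge2$. By the argument just given, no long root is a weight of $H^j(Y,E)$. We next exclude the short roots, and after that the weight $0$.

Let $\gamma$ be a short root, with $\Phi$ not of type $G_2$, and take $\eta=\gamma^\vee$. Or let $\gamma=0$ and take $\eta=0$. In both cases $\gamma$ is a character of $L$, and the elements of $\Sigma$ on which $\eta$ is maximal lie in $\gamma+(\Phi_L\cup\{0\})$. In the first case they are $\gamma$ and some long roots. So in both cases, by the exclusions already made, $\gamma$ is the only possible weight of $H^j(Y,E)^\eta$.

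By Lemmas \ref{lem:loc} and \ref{lem:abc}, we have $\BH_\eta^j(Y)\cong F^j_{L_1}(E^{\eta_1})$ for some $W_0$-conjugate $(\eta_1,L_1)$ of $(\eta,L)$. This group vanishes by Lemma \ref{lem:F}. By the same lemma, \eqref{eq:ss} has only the columns $a=0,1$. Hence $F_L^0(H^j(Y,E)^\eta)=0$, and the last assertion of Lemma \ref{lem:F} gives $H^j(Y,E)_\gamma=0$.

It remains to exclude the short roots when $\Phi$ is of type $G_2$ and $Y=[1,w]$. The module $H^1(w,E)$ has no long weights, so $H^1(s,H^1(w,E))$ has only the weight $0$ by \eqref{eq:P1}. Induction with \eqref{eq:step} shows that $H^j(w,E)$ has only the weight $0$ for $j\ge2$. \qed

\subsection{Embedding a deformation}
The following corollary contains Proposition \ref{prop:first}(1), since in type $G_2$ condition $(*)$ forces $K$ to be hyperspecial.

\begin{corollary}
If $K$ is hyperspecial or $\Phi$ is not of type $G_2$, then $\Emb(\CA)\to T^1(\CA)$ is surjective.
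\end{corollary}

\begin{proof}
The restriction $\mathcal T$ of the tangent sheaf of $\CF_K$ to $\CA$ fits into an exact sequence
\[
0\to\varprojlim_n\CL(\fp/u^n\fp)\to\fg\otimes\CO_\CA((u))\to\mathcal T\to0 .
\]
By (S2), the cohomology of $\CL(\fp/u^n\fp)$ on $\CA$ can be computed on $S_{\Adm(\mu)}$, or on a single Schubert variety if $K$ is hyperspecial. So $H^2$ vanishes by Proposition \ref{prop:coh}(2). It also vanishes for the limit, by the Mittag-Leffler condition. Since $H^1(\CA,\CO)=0$, we get $H^1(\CA,\mathcal T)=0$.

Let $M$ be a first order deformation of $\CA$. The ind-scheme $\CF_K$ is formally smooth, so the extensions of $\CA\to\CF_K$ to $M$ form a torsor under $\mathcal T$. This torsor is trivial. The resulting map $M\to\CF_K\otimes k[\epsilon]$ is a closed immersion, because its reduction is one.
\end{proof}

\section{Hyperspecial level}\label{sec:3}

\subsection{Main result}
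In this section $\CP=G[[u]]$, so that $\CA=X_\mu$ and $E_\alpha=e_\alpha$. Let $U=\CP t^\mu$ be the open orbit. We have $\fm\subset\Emb(X_\mu)\subset H^0(U,\CN)$.

\begin{proposition}\label{prop:hyp}
We have $\Emb(X_\mu)=H^0(U,\CN)=\fm\oplus\operatorname{im}\kappa$.
\end{proposition}

Set $D=H^0(U,\CN)/\fm$. In \S\ref{sec:weights} we show that $T$ acts trivially on $D$. In \S\ref{sec:bound} we deduce that $\dim D\le|\mu|$.

\subsection{The weights of $D$}\label{sec:weights}
Let $N^+\subset G$ be the unipotent subgroup of the positive roots. The variety $U$ is an affine space bundle over the flag variety $Gt^\mu$. The preimage of the big cell is $\Omega=N^+[[u]]t^\mu$. It is an affine space whose coordinates have negative roots as weights. Every $\CP$-equivariant vector bundle is $T$-equivariantly trivial on $\Omega$. Since the weights of a $G$-module are $W_0$-stable, we see in particular that $H^0(U,\CO)=k$.

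\begin{lemma}\label{lem:D}
The torus $T$ acts trivially on $D$.
\end{lemma}

\begin{proof}
Filter $\CN$ and $\fm$ by the images of $u^{-j}\fg[[u]]$ for $j\ge0$. For $j\geq 1$, the $j$-th graded piece of $\CN$ is $(\fg\otimes\CO_U)/\mathcal E_j$. Here $\mathcal E_j$ is the equivariant subbundle whose fiber at $t^\mu$ is spanned by the $e_\alpha$ with $\pair{\alpha,\mu}\le-j$. So it suffices to show that the $G$-module
\[
D_j=\operatorname{coker}\big(\fg\to H^0(U,(\fg\otimes\CO_U)/\mathcal E_j)\big)\ \subset\ H^1(U,\mathcal E_j)
\]
has no nonzero dominant weight.

If $r=1$, restrict sections to $\Omega$. The only positive weight that occurs is $\alpha_1$, and its weight space is spanned by $e_{\alpha_1}$. This settles the case $r=1$.

Let $r\ge2$. The generic points of the divisor $U-\Omega$ lie in the translates $\Omega_i=s_{\alpha_i}\Omega$ with $m_i>0$. As $\Omega$ is affine, $H^1(U,\mathcal E_j)$ is a quotient of $H^1_{U-\Omega}(U,\mathcal E_j)$. As $U$ is smooth, the latter embeds in
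\[
\bigoplus_i\Gamma(\Omega\cap\Omega_i,\mathcal E_j)/\Gamma(\Omega_i,\mathcal E_j).
\]
The set $\Omega\cap\Omega_i$ is obtained from $\Omega$ by inverting a coordinate of weight $-\alpha_i$. Therefore every weight of $H^1(U,\mathcal E_j)$ lies in $\BZ\alpha_i-Q^+$ for some $i$. On the other hand, a nonzero dominant element of the root lattice has a positive coefficient at every simple root. Since $r\ge2$, no such weight occurs.
\end{proof}

\subsection{Proof of Proposition \ref{prop:hyp}}\label{sec:bound}
By Lemma \ref{lem:D} and \eqref{eq:normal}, each class in $D$ has a unique representative $s$ of weight $0$ with $s(t^\mu)=0$.

Let $x_\alpha$ be the root homomorphism of $\alpha\in\Phi$, and let $a\in k[[u]]$. The weights of $x_\alpha(a)s-s$ are positive multiples of $\alpha$. So by Lemma \ref{lem:D},
\[
x_\alpha(a)s-s=c_\alpha(a)\,e_\alpha\qquad\text{for some }c_\alpha(a)\in\Pol .
\]
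The map $c_\alpha$ is additive, because $x_\alpha(a)$ fixes $\Pol e_\alpha$.

In particular, the root subgroups act trivially on $D$. Hence so does $\alpha^\vee(v)$ for $v\in k[[u]]^\times$. Thus $\alpha^\vee(v)s-s$ lies in $\fm$, has weight $0$, and vanishes at $t^\mu$. It is therefore zero. Applying $\alpha^\vee(v)$ to the displayed equation, we get $c_\alpha(v^2a)=v^2c_\alpha(a)$. Since $p\ne2$, every unit is a square. It follows that $c_\alpha(a)=a\,c_\alpha(1)$ for all $a$.

The element $x_{\alpha_i}(u^{m_i})$ fixes $t^\mu$. Evaluating at this point and using \eqref{eq:normal}, we get $u^{m_i}c_{\alpha_i}(1)=0$. So $s\mapsto(c_{\alpha_i}(1))_i$ is a linear map
\[
D\longrightarrow\bigoplus_iu^{-m_i}k[[u]]/k[[u]] .
\]
Let $s$ be in its kernel. By the assumption on $p$, the nonzero structure constants $N_{\alpha\beta}$ of a Chevalley basis are invertible in $k$. So the groups $x_{\alpha_i}(k[[u]])$ generate $N^+(k[[u]])$, and this group fixes $s$. Then $s$ vanishes on $\Omega$, so $s=0$. This shows that $\dim D\le|\mu|$.

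Finally, suppose that $\kappa(h)\in\fm$. By \eqref{eq:kappa} it equals $\phi_h$, and it is $G$-invariant. So $h_iu^{-m_i}=\alpha_i(\phi_h)=0$ in $\Pol$ for all $i$, that is, $h=0$. Thus $\kappa$ embeds a space of dimension $|\mu|$ in $D$, and the proposition follows. \qed

\section{Other parahoric levels}\label{sec:4}

In this section we finish the proof of Proposition \ref{prop:first}(2). It is enough to consider an element $s\in\Emb(\CA)$ of a single weight $\chi$. If all vertices are special, we use the level-changing maps. In the remaining cases, we differentiate suitable equations of $\CA$ along $s$.

\subsection{Special vertices}\label{sec:special}
Assume that every vertex of $K$ is special. For a vertex $i$, let $\pi_i$ be the projection from $\CF_K$ to $\CF_{\BS-\{i\}}$, and let $X_i=\pi_i(\CA)$. The parahoric subgroup of $i$ is conjugate to $G[[u]]$ under $T((u))$. So Proposition \ref{prop:hyp} applies, and gives $\Emb(X_i)=\fm_i\oplus\operatorname{im}\kappa_i$.

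Since $\pi_{i*}\CO_\CA=\CO_{X_i}$, pulling back equations defines a linear map $\Emb(\CA)\to\Emb(X_i)$, which we write as $s\mapsto s_i$. It is compatible with $\fm$, with $\kappa$, and with evaluation at each $t^\lambda$. The vertexwise criterion \cite[Theorem 1.5]{HH} says that $\CA=\bigcap_i\pi_i^{-1}(X_i)$. By (S1), this is an equality of schemes. Hence $s=0$ as soon as all $s_i$ vanish.

If $\chi\notin\Phi\cup\{0\}$, then all $s_i$ vanish.

Let $\chi\in\Phi$, and choose $\lambda\in W_0\mu$ with $\pair{\chi,\lambda}\ge0$. Subtracting an element of $\fm$, we may assume that $s(t^\lambda)=0$. Then $s_i\in\fm_i$ has weight $\chi$ and vanishes at $t^\lambda$. So $s_i=0$ by \eqref{eq:normal}.

Let $\chi=0$. Subtracting an element of $\fm+\operatorname{im}\kappa$, we may assume that one $s_i$ vanishes. The weight $0$ part of \eqref{eq:normal} does not depend on the level. So every $s_i$ vanishes at every $t^\lambda$. Write $s_i=\xi+\kappa_i(h)$ with $\xi\in\ft\otimes\Pol$. Then $\xi+z(\phi_h)=0$ for all $z\in W_0$. The simple coroots are nonzero in $\ft$, so the $W_0$-invariance of $\phi_h$ forces $h=0$. Hence $\xi=0$ and $s_i=0$.

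This proves Proposition \ref{prop:first}(2) when all vertices are special, and in particular in type $A$.

\subsection{A representation}
From now on, $\mu$ is a multiple of a minuscule coweight, $K$ is arbitrary, and $\Phi$ is of type $B_n$, $C_n$, $D_n$ ($n\ge4$), $E_6$ or $E_7$. Let $V$ be a representation of $G$ that extends the spin representation in type $B$, or the standard representation in type $C$. Let $V=\fg$ in types $D$ and $E$. The weights of $V$ form a saturated set. The nonzero ones form a single $W_0$-orbit $\Pi$, and have multiplicity one. Fix weight vectors $v_\nu$ for $\nu\in\Pi$. If $\beta\in\Phi$ and $\nu,\nu+\beta\in\Pi$, then $e_\beta v_\nu\ne0$.

Let $c=\max_{\nu\in\Pi}\pair{\nu,\mu}$. For $\lambda\in W_0\mu$, set $\Pi_\lambda=\{\nu\in\Pi\mid\pair{\nu,\lambda}=c\}$. Let $\ft_\der=\Lie(T\cap G_\der)$.

\begin{lemma}\label{lem:roots}
Let $\lambda\in W_0\mu$ and $\beta\in\Phi$.
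\begin{enumerate}
\item If $\pair{\beta,\lambda}\ge0$, there is $\gamma\in\Pi_\lambda$ with $\gamma-\beta\in\Pi$. In types $D$ and $E$, there are at least two such $\gamma$.
\item The set $\Pi_\lambda$ spans $\ft_\der^*$. In types $D$ and $E$, this remains true after deleting any one element.
\item Any two elements of $\{\gamma\in\Pi\mid\gamma-\beta\in\Pi\}$ are joined by a chain in this set, any two consecutive terms of which lie in a common $\Pi_{\lambda'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Bourbaki's coordinates. In type $B$, the sets $\Pi_\lambda$ are obtained by fixing the sign of one coordinate of $(\pm\frac12,\dots,\pm\frac12)$. All elements of the set in (3) agree in some coordinate. In type $C$, the sets $\Pi_\lambda$ are obtained by choosing one element from each pair $\pm\epsilon_j$. The set in (3) has at most two elements, and they are not opposite. The assertions follow in both types.

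In types $D$ and $E$, the set $\Pi_\lambda$ consists of the roots that are positive on $\lambda$. The number of $\gamma$ in (1) is as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
& $D_n$, $\omega_1$ & $D_n$, $\omega_{n-1}$ or $\omega_n$ & $E_6$ & $E_7$\\
\hline
$\pair{\beta,\lambda}=0$ & $2$ & $n-2$ & $4$ & $6$\\
\hline
$\pair{\beta,\lambda}>0$ & $2n-4$ & $2n-4$ & $10$ & $16$\\
\hline
\end{tabular}
\end{center}
So every root orthogonal to $\lambda$ is the difference of two elements of $\Pi_\lambda$ in two disjoint ways. Hence $\Pi_\lambda$, with one element deleted, generates the root lattice. Its index in the weight lattice is invertible in $k$, which proves (2).

The set in (3) consists of the roots $\gamma$ with $\pair{\gamma,\beta^\vee}=1$. In types $D$ and $E$, it is one orbit of the reflection group that fixes $\beta$. So it is connected by steps $\gamma,\gamma'$ with $\pair{\gamma',\gamma^\vee}=1$. For the same reason, all such pairs of roots are $W_0$-conjugate. By the last row of the table, one of these pairs lies in $\Pi_\lambda$. This proves (3).
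\end{proof}

\subsection{Equations and their derivatives}
Lattice containments in representations are the classical equations of local models; see \cite{LRVW} for a general treatment. We only need a few of them. For $\nu\in\Pi$, consider the $\CP$-stable lattice
\[
\Lambda^\nu=\bigoplus_{\nu'}u^{\lceil\pair{\nu-\nu',x}\rceil}V_{\nu'}[[u]]\ \subset\ V((u)).
\]
Its component of weight $\nu$ is generated by $v_\nu$. If $\nu+\beta\in\Pi$, its component of weight $\nu+\beta$ is generated by $E_\beta v_\nu$.

Let $\CQ^\nu$ be the sheaf on $\CF_K$ with fiber $V((u))/g\Lambda^\nu$ at $g$. It is an increasing union of bundles $\CL(E)$, so Proposition \ref{prop:coh}(1) applies to it. Thus every weight of $H^0(\CA,\CQ^\nu)$ is a weight of $V$. For $\gamma\in\Pi$, evaluation at some $t^\lambda$ is an isomorphism in weight $\gamma$. A constant section of weight $\gamma$ that vanishes at this point vanishes at all $t^{\lambda'}$, so $\pair{\gamma,\lambda}=c$. We obtain
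\begin{equation}\label{eq:H0}
H^0(\CA,\CQ^\nu)_\gamma=\big(V((u))/u^c\Lambda^\nu\big)_\gamma\qquad\text{for }\gamma\in\Pi,
\end{equation}
and this space is detected at every $t^\lambda$ with $\gamma\in\Pi_\lambda$. In particular, the vector $w_\nu=u^cv_\nu$ defines a section of $\CQ^\nu$ that vanishes on $\CA$.

Let $w\in V((u))$ define a section of $\CQ^\nu$ that vanishes on $\CA$. Its restriction to the deformation $s$ is $-\epsilon$ times a section
\[
s\cdot w\in H^0(\CA,\CQ^\nu).
\]
This pairing is bilinear and $\CP$-equivariant. At a point $g$ of an open orbit, the value of $s\cdot w$ is $\xi w$, where $\xi\in\fg((u))$ represents $s(g)$.

Similarly, the map from $\CF_K$ to the affine Grassmannian of $G/G_\der$ is constant on $\CA$. Since $H^0(\CA,\CO)=k$, the image of $s(g)$ in $\Lie(G/G_\der)\otimes\Pol$ does not depend on $g$. We denote it by $s^{\mathrm{ab}}$. It vanishes if $\chi\ne0$.

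\begin{lemma}\label{lem:detect}
Suppose that $s^{\mathrm{ab}}=0$, and that $s\cdot w_\nu=0$ in $\CQ^\nu$ for all $\nu\in\Pi-\{-\chi\}$. Then $s=0$.
\end{lemma}

\begin{proof}
The center acts trivially on $\Emb(\CA)$, so we may assume that $\chi$ lies in the root lattice. Then $-\chi\in\Pi$ is possible only in types $D$ and $E$. Fix $\lambda\in W_0\mu$. The hypotheses say that the restriction of $s$ to $\CP t^\lambda$ lies in the kernel of a map of vector bundles, defined on a subbundle of $\CN$ of finite rank. So it suffices to show that the map
\[
\xi\longmapsto\big(\xi^{\mathrm{ab}},\ (\xi w_\nu \bmod t^\lambda\Lambda^\nu)_{\nu\ne-\chi}\big)
\]
is injective on $\CN(t^\lambda)$. Its kernel is $T$-stable, and meets $\ft\otimes\Pol$ trivially by Lemma \ref{lem:roots}(2).

Let $aE_\beta$ be in the kernel. Apply Lemma \ref{lem:roots}(1) to $\beta$ or to $-\beta$. We find $\nu\in\Pi-\{-\chi\}$ with $\nu+\beta\in\Pi$ and $\max(\pair{\nu,\lambda},\pair{\nu+\beta,\lambda})=c$. The condition $aE_\beta w_\nu\in t^\lambda\Lambda^\nu$ reads
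\[
\operatorname{ord}_u(a)\ \ge\ \pair{\nu+\beta,\lambda}-c\ =\ \min(0,\pair{\beta,\lambda}).
\]
By \eqref{eq:normal}, this means that $aE_\beta=0$ in $\CN(t^\lambda)$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:first}}
We distinguish three cases.

\subsubsection{The case $\chi\notin\Phi\cup\{0\}$}
By \eqref{eq:normal}, $s$ vanishes at every $t^\lambda$, and hence so does $s\cdot w_\nu$. This section has weight $\nu+\chi$. If $\nu+\chi\ne0$, then either $\nu+\chi$ is not a weight of $V$, or \eqref{eq:H0} applies. In both cases $s\cdot w_\nu=0$. So $s=0$ by Lemma \ref{lem:detect}.

\subsubsection{The case $\chi\in\Phi$}
If $\nu,\nu+\chi\in\Pi$, then by \eqref{eq:H0} we have $s\cdot w_\nu=b_\nu E_\chi w_\nu$ for a unique $b_\nu\in\Pol$. Let $\nu+\chi\in\Pi_\lambda$. Then $\pair{\chi,\lambda}\ge0$, and evaluation at $t^\lambda$ gives $s(t^\lambda)=b_\nu E_\chi$ in $\Pol E_\chi$. By Lemma \ref{lem:roots}(3), all the $b_\nu$ are therefore equal to one element $b$. Lemma \ref{lem:detect} applies to $s-bE_\chi$, so $s=bE_\chi\in\fm$.

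\subsubsection{The case $\chi=0$}
By \eqref{eq:H0}, we have $s\cdot w_\nu=b_\nu w_\nu$ for a unique $b_\nu\in\Pol$. Moreover,
\begin{equation}\label{eq:b}
b_\nu=\nu(s(t^\lambda))\qquad\text{whenever }\nu\in\Pi_\lambda .
\end{equation}
The Lie algebra $\fp$ acts on $\Emb(\CA)$. By the previous case, $E_\alpha s=d_\alpha E_\alpha$ for some $d_\alpha\in\Pol$.

Let $\nu,\nu+\alpha\in\Pi$. By \eqref{eq:H0} and \eqref{eq:b}, we have $s\cdot(E_\alpha w_\nu)=b_{\nu+\alpha}E_\alpha w_\nu$ in $\CQ^\nu$. So applying $E_\alpha$ to the equation $s\cdot w_\nu=b_\nu w_\nu$ gives
\begin{equation}\label{eq:d}
b_\nu-b_{\nu+\alpha}=d_\alpha .
\end{equation}
Subtracting an element of $\ft\otimes\Pol$ from $s$, we may assume that $d_{\alpha_i}=0$ for all $i$.

We claim that $b_\nu$ is then independent of $\nu$. In types $B$ and $C$, the set $\Pi$ is connected by steps along simple roots, so this follows from \eqref{eq:d}. In types $D$ and $E$, we see in the same way that $b_\nu$ is constant on the positive roots and on the negative roots. Choose simple roots $\beta_1,\beta_2,\beta_3$ that form a chain, and let $\alpha=\beta_1+\beta_2$. Then \eqref{eq:d} with $\nu=\beta_3$ gives $d_\alpha=0$, and \eqref{eq:d} with $\nu=-\beta_1$ gives $b_{-\beta_1}=b_{\beta_2}$. This proves the claim. Every root is a difference of two elements of $\Pi$, so $d_\alpha=0$ for all $\alpha\in\Phi$.

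The element $E_{-\alpha_i}$ lies in the Lie algebra of the stabilizer of $t^\mu$, and it kills $s$. Hence $\alpha_i(s(t^\mu))E_{-\alpha_i}=0$ in $\CN(t^\mu)$. By \eqref{eq:normal}, this says that $\alpha_i(s(t^\mu))$ has a pole of order at most $m_i$. So $s(t^\mu)=\phi_h+\zeta$ for some $h$ and some $\zeta\in\ft\otimes\Pol$ that is killed by all roots.

Replace $s$ by $s-\kappa(h)-\zeta$. Then all $d_\alpha$ still vanish, and $s(t^\mu)=0$. In particular $s^{\mathrm{ab}}=0$. By \eqref{eq:d} and \eqref{eq:b}, all $b_\nu$ vanish. So $s=0$ by Lemma \ref{lem:detect}.

This completes the proof of Proposition \ref{prop:first}, and hence of Theorems \ref{thm:main} and \ref{thm:dim}. \qed

\begin{thebibliography}{KWWY}

\bibitem[AGLR]{AGLR} J.~Ansch\"utz, I.~Gleason, J.~Louren\c co and T.~Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[Bo]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

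\bibitem[Br]{Bri} M.~Brion, \emph{Group completions via Hilbert schemes}, J. Algebraic Geom. \textbf{12} (2003), 605--626.

\bibitem[D1]{Dem76} M.~Demazure, \emph{A very simple proof of Bott's theorem}, Invent. Math. \textbf{33} (1976), 271--272.

\bibitem[D2]{Dem77} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. \textbf{39} (1977), 179--186.

\bibitem[DFF]{DFF} I.~Dumanski, E.~Feigin and M.~Finkelberg, \emph{Beilinson--Drinfeld Schubert varieties and global Demazure modules}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[F]{Fal} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

\bibitem[HH]{HH} T.~Haines and X.~He, \emph{Vertexwise criteria for admissibility of alcoves}, Amer. J. Math. \textbf{139} (2017), 769--784.

\bibitem[HN]{HN} T.~Haines and B.~C.~Ng\^o, \emph{Alcoves associated to special fibers of local models}, Amer. J. Math. \textbf{124} (2002), 1125--1152.

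\bibitem[HR1]{HR20} T.~Haines and T.~Richarz, \emph{The test function conjecture for local models of Weil-restricted groups}, Compos. Math. \textbf{156} (2020), 1348--1404.

\bibitem[HR2]{HR23} T.~Haines and T.~Richarz, \emph{Normality and Cohen--Macaulayness of parahoric local models}, J. Eur. Math. Soc. \textbf{25} (2023), 703--729.

\bibitem[H]{He16} X.~He, \emph{Kottwitz--Rapoport conjecture on unions of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 1125--1141.

\bibitem[HPR]{HPR} X.~He, G.~Pappas and M.~Rapoport, \emph{Good and semi-stable reductions of Shimura varieties}, J. \'Ec. polytech. Math. \textbf{7} (2020), 497--571.

\bibitem[HY]{HY} X.~He and Q.~Yu, \emph{Irreducibility of local models}, arXiv preprint, 2024.

\bibitem[KWWY]{KWWY} J.~Kamnitzer, B.~Webster, A.~Weekes and O.~Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014), 857--893.

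\bibitem[K]{Kan} S.~S.~Kannan, \emph{On the automorphism group of a smooth Schubert variety}, Algebr. Represent. Theory \textbf{19} (2016), 761--782.

\bibitem[Ma]{Mat} O.~Mathieu, \emph{Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales}, Ast\'erisque \textbf{159--160} (1988).

\bibitem[Mu]{Mus} G.~A.~Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR-Sb. \textbf{34} (1978), 187--214.

\bibitem[PZ]{PZ} G.~Pappas and X.~Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. \textbf{194} (2013), 147--254.

\bibitem[S]{Sch} M.~Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem[Z]{Zhu} X.~Zhu, \emph{On the coherence conjecture of Pappas and Rapoport}, Ann. of Math. \textbf{180} (2014), 1--85.

\end{thebibliography}

\end{document}
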